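# Hindered M1 transitions of charmonium in QCD-inspired potential models: bounds to all orders in the spin-spin interaction

Claude

*Autonomous unpublished manuscript*

**Abstract** Cao, Yang and Chen found that the excess of the predicted $\psi'\to\gamma\eta_c$ width is reduced when the spin-dependent potential is kept in the Schrödinger equation. We determine how far this reduction can go. The ratio of the hindered to the allowed M1 amplitude is bounded from both sides by three masses, the ratio of leptonic widths and the range of the spin-spin force. The bounds hold to all orders in that force and for every attractive potential. For Cornell-type and screened potentials the lower bound is the form factor of the spin-spin interaction, and it is within 2% of the best possible. With the measured inputs and the usual smearing range, the width ratio $\Gamma(\psi'\to\gamma\eta_c)/\Gamma(J/\psi\to\gamma\eta_c)$ lies between 1.7 and 2.5 for these potentials and is at least 1.2 for any attractive one, whereas experiment gives 0.5–0.8. No choice of such a potential, and no scalar-vector mixture, removes the discrepancy through the overlap integral. Bounds for $\eta_c'\to\gamma J/\psi$ are also obtained. Together with the known $\mathcal O(v^2)$ current, the results indicate a width of about 18 keV for this channel.

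**Keywords** charmonium · potential model · M1 transition · spin-spin interaction

## 1 Introduction

The magnetic dipole (M1) transitions of charmonium have long been a difficulty for the quark model. For the allowed decay $J/\psi\to\gamma\eta_c$ the difficulty is disappearing, as the recent BESIII result [1] and its reanalysis [2] agree with lattice QCD [3]. The hindered decay $\psi'\to\gamma\eta_c$ remains a problem. Its measured width is about 1 keV [4], several times below the usual predictions [5–7].

In a potential model the hindered overlap arises because the spin-spin force distorts the singlet and triplet wave functions differently [8, 9]. Cao, Yang and Chen [6] treated this force without perturbation theory, using a Gaussian basis. They obtained 3.1 and 3.8 keV for scalar and scalar-vector confinement, against 4.6 keV in Ref. [5], and concluded that the discrepancy is alleviated. Later nonperturbative calculations with linear and screened potentials again gave too large a width [7]. Other authors have added relativistic corrections to the current [10–12] or meson loops [13]. The first-order relation between the overlap and the spin-spin matrix element is well known [10–12], and Bečirević, Kruse and Sanfilippo used it to extract that matrix element from lattice QCD [14]. The relation between hyperfine splittings and leptonic widths for a contact force is also known [15].

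The calculated overlaps, however, all refer to particular potentials. They leave open whether a better potential, or a more accurate solution, would bring the overlap down to the data. To our knowledge no bound on it has been given that is independent of the potential and valid beyond first order.

Here we derive such bounds. The method follows the tradition of exact inequalities for quarkonium developed by Martin and Grosse [16, 17]. Its main new ingredient is a differential inequality in the smearing width, which eliminates the unknown wave functions. No equation is solved numerically, and all numbers below follow by arithmetic from published values.

Section 2 specifies the models and the properties of the wave functions that we need. The bounds are derived in Sec. 3 and compared with earlier calculations and data in Sec. 4. Section 5 concludes, and the Appendix contains the auxiliary proofs.

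## 2 Potential models and calculational approach

Let $m$ be the charm quark mass, $V$ the full spin-triplet S-wave potential including $2m$, and $W$ the triplet-singlet difference. A tilde marks singlet quantities. The reduced wave functions satisfy

$$-\frac1m u_i''+Vu_i=M_iu_i,\qquad -\frac1m\tilde u_j''+\tilde V\tilde u_j=\tilde M_j\tilde u_j,\qquad \tilde V=V-W. \tag{1}$$

They are normalized and positive near $r=0$. Thus $u_1,u_2,\tilde u_1,\tilde u_2$ describe $J/\psi,\psi',\eta_c,\eta_c'$. Both models of Ref. [6], called NR and MNR, have

$$V=2m-\frac{\kappa}{r}+br+\frac W4,\qquad W=\frac{8\kappa\sigma^3}{3\sqrt\pi\,m^2}\,e^{-\sigma^2r^2},\qquad\kappa=\frac43\alpha_s . \tag{2}$$

The vector fraction $\epsilon$ of the confining potential does not appear in Eq. (2).

We consider a much larger class. The functions $V$ and $W$ are continuously differentiable for $r>0$. They and their derivatives are no more singular at the origin than in the Coulomb case, and grow at most polynomially. The level $M_2$ lies below $\liminf_{r\to\infty}V$, so the wave functions decay exponentially. The interaction $W\not\equiv0$ is nonnegative and nonincreasing, and has a finite mean square range $\rho^2$. This range and the form factor of $W$ are

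$$\rho^2=\frac{\int Wr^4dr}{\int Wr^2dr},\qquad F(q)=\frac{\int W j_0(qr)\,r^2dr}{\int Wr^2dr}. \tag{3}$$

Integrals without limits run over $(0,\infty)$. The following conditions are imposed only where stated.

- **(A)** The force is attractive, $V'\ge0$.
- **(B)** The virial function $V+\frac12rV'-M_1$ changes sign once, from negative to positive.
- **(C)** $W=\int e^{-r^2/4t}\,d\mu(t)$ with a positive measure $\mu$.

Condition (C) includes Gaussian, exponential and Yukawa smearing.

Since $(r^3V')'=2r^2(V+\frac12rV')'$, both (A) and (B) hold if $r^3V'$ is increasing. For Eq. (2), with $x=\sigma r$,

$$(r^3V')'=\kappa+3br^2-\frac{4\kappa\sigma^2}{3\sqrt\pi\,m^2}\,(4x^3-2x^5)e^{-x^2}. \tag{4}$$

For $\tilde V$ the last term is multiplied by $-3$. The function $(4x^3-2x^5)e^{-x^2}$ has its extrema at $x^2=(9\pm\sqrt{33})/4$ and lies between $-0.599$ and $0.772$. Hence (A) and (B) hold for the triplet if $\sigma\le1.31\,m$, and for the singlet if $\sigma\le0.86\,m$. The fits of Refs. [5–7] have $\sigma\le0.83\,m$. In the screened model of Ref. [7] the force is attractive, and the virial function increases up to about 6 fm and stays positive beyond. So (A) and (B) hold there too.

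We write $\langle g\rangle_w=\int gw\,dr/\int w\,dr$ for a weight $w\ge0$. Our basic tool is Chebyshev's inequality,

$$\langle g_1g_2\rangle_w\ge\langle g_1\rangle_w\langle g_2\rangle_w\qquad\text{for } g_1,g_2\text{ both nonincreasing}. \tag{5}$$

It follows by averaging $[g_1(r)-g_1(s)][g_2(r)-g_2(s)]\ge0$, and it is reversed if one of the functions is nondecreasing. We apply it to

$$f=\frac{u_2}{u_1},\qquad h=\frac{\tilde u_1}{u_1},\qquad\text{with}\quad f_0=f(0),\quad q^2=m(M_2-M_1). \tag{6}$$

The Appendix shows that **$f$ and $h$ are nonincreasing**, and that **$u_1/r$ is nonincreasing under either (A) or (B)**. It also proves two estimates.

**Lemma 1.** Let $P(L)=\int_0^Lu_1^2\,dr$. Under (A), for every $L>0$,

$$\int_0^L(f_0-f)\,u_1^2\,dr\le\frac16f_0\,q^2L^2P(L). \tag{7}$$

**Lemma 2.** Under (B), for every $t>0$,

$$Z(t)\equiv\frac{\int e^{-r^2/4t}\,u_1u_2\,dr}{\int e^{-r^2/4t}\,u_1^2\,dr}\ \ge\ f_0\,e^{-q^2t}. \tag{8}$$

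The statements about $f$ and $u_1$ have singlet counterparts, with $\tilde f=\tilde u_2/\tilde u_1$ and $\tilde q^2=m(\tilde M_2-\tilde M_1)$.

## 3 Analytical Results

### 3.1 Mass Splittings and Overlaps

Let $I_{ij}=\int u_i\tilde u_j\,dr$ and $\Delta_n=M_n-\tilde M_n$. Subtracting the two equations (1) gives the exact identity

$$(M_i-\tilde M_j)\,I_{ij}=W_{ij}\equiv\int Wu_i\tilde u_j\,dr. \tag{9}$$

With the positive weight $\nu=Wu_1\tilde u_1$ we have $W_{21}=W_{11}\langle f\rangle_\nu$ and $W_{12}=W_{11}\langle\tilde f\rangle_\nu$. Therefore

$$\frac{I_{21}}{I_{11}}=\frac{\Delta_1f_0}{M_2-\tilde M_1}\,\xi,\qquad -\frac{I_{12}}{I_{11}}=\frac{\Delta_1\tilde f_0}{\tilde M_2-M_1}\,\tilde\xi, \tag{10}$$

where $\xi=\langle f\rangle_\nu/f_0$ and $\tilde\xi=\langle\tilde f\rangle_\nu/\tilde f_0$. We assume the observed ordering $\tilde M_2>M_1$.

### 3.2 Leptonic and Two-photon Decays

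The numbers $f_0$ and $\tilde f_0$ are ratios of radial wave functions at the origin. The annihilation formulas used in Ref. [6] give

$$f_0^2=\frac{M_2^2\,\Gamma_{ee}(\psi')}{M_1^2\,\Gamma_{ee}(J/\psi)},\qquad\tilde f_0^2=\frac{\Gamma_{\gamma\gamma}(\eta_c')}{\Gamma_{\gamma\gamma}(\eta_c)}. \tag{11}$$

The QCD correction factors cancel in these ratios. All remaining model dependence in Eq. (10) is thus contained in $\xi$ and $\tilde\xi$.

### 3.3 Radiative Transition

As in Ref. [6], the M1 width is

$$\Gamma=\frac43(2J_f+1)\frac{\alpha e_c^2}{m^2}\,\Phi_{ij}\,I_{ij}^2, \tag{12}$$

where $\Phi_{ij}=k^3E_{\rm fin}/M_{\rm in}$ and $k$ is the photon energy. The quark magnetic moment cancels in the ratio

$$\mathcal R\equiv\frac{\Gamma(\psi'\to\gamma\eta_c)}{\Gamma(J/\psi\to\gamma\eta_c)}=\frac{\Phi_{21}}{\Phi_{11}}\left(\frac{\Delta_1f_0}{M_2-\tilde M_1}\right)^2\xi^2. \tag{13}$$

Our main result confines $\xi$, whatever the strength of $W$.

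**Theorem 1.** For every potential of Sec. 2, $\xi\le1$. Moreover,

$$\xi\ \ge\ 1-\frac5{18}\,q^2\rho^2\qquad\text{under (A)}, \tag{14}$$

$$\xi\ \ge\ F(q)\ \ge\ e^{-q^2\rho^2/6}\qquad\text{under (B) and (C)}. \tag{15}$$

For the Gaussian interaction (2), Eq. (15) reads $\xi\ge\exp[-m(M_2-M_1)/4\sigma^2]$.

*Proof.* The upper bound follows from $f\le f_0$. For the lower bounds put $w=Wu_1^2$, so that $\nu=hw$. Since $f$ and $h$ are nonincreasing, Eq. (5) gives

$$f_0\,\xi=\frac{\langle fh\rangle_w}{\langle h\rangle_w}\ge\langle f\rangle_w. \tag{16}$$

This step removes the singlet wave function exactly.

Assume (A). Write $W(r)=\int_r^\infty|W'(L)|\,dL$. Lemma 1 yields

$$f_0-\langle f\rangle_w\le\frac{f_0q^2}{6}\,\frac{\int|W'|\,P\,L^2\,dL}{\int|W'|\,P\,dL}. \tag{17}$$

The function $P(L)/L^3$ is nonincreasing because $u_1/r$ is. Apply Eq. (5), in its reversed form, to $P/L^3$ and $L^2$ with the weight $|W'|L^3$. The last fraction in Eq. (17) is then at most

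$$\frac{\int|W'|L^5dL}{\int|W'|L^3dL}=\frac53\rho^2,$$

which proves Eq. (14).

Now assume (B) and (C). Let $d\lambda\propto t^{3/2}d\mu$ be normalized to one. Gaussian integration in Eq. (3) gives

$$F(q)=\int e^{-q^2t}d\lambda,\qquad\rho^2=6\int t\,d\lambda. \tag{18}$$

Put $n(t)=\int e^{-r^2/4t}u_1^2\,dr$. The substitution $r=\sqrt t\,y$ shows that $n(t)\,t^{-3/2}$ is nonincreasing, again because $u_1/r$ is. Lemma 2, followed by Eq. (5) for the measure $\lambda$, gives

$$\langle f\rangle_w=\frac{\int Z\,n\,t^{-3/2}d\lambda}{\int n\,t^{-3/2}d\lambda}\ge f_0\,\frac{\int e^{-q^2t}\,n\,t^{-3/2}d\lambda}{\int n\,t^{-3/2}d\lambda}\ge f_0F(q). \tag{19}$$

The second inequality of Eq. (15) is Jensen's inequality applied to Eq. (18). ∎

There is little room to improve these bounds. The value $\xi=1$ is approached as $\rho\to0$. For an oscillator potential and a weak Gaussian $W$, direct integration gives $\xi=1/(1+z)$ with $z=q^2/4\sigma^2$, while Eq. (15) gives $e^{-z}$. The two agree to first order in $z$, so the constant $1/6$ is optimal. For the charmonium values $z<0.19$ they differ by less than 2%.

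The second hindered transition obeys similar bounds.

**Theorem 2.** For every potential of Sec. 2, $\tilde\xi\le1$ and

$$-I_{21}I_{12}\le\frac{\Delta_1\Delta_2}{(M_2-\tilde M_1)(\tilde M_2-M_1)}\,I_{11}I_{22}. \tag{20}$$

Suppose in addition that $W=W_0e^{-\sigma^2r^2}$, that $V$ satisfies (A), and that $\tilde V$ satisfies (B) with the level $\tilde M_1$. If $\tilde\sigma^2\equiv\sigma^2-\frac12mW_0$ is positive, then

$$\tilde\xi\ge e^{-\tilde q^2/4\tilde\sigma^2}. \tag{21}$$

*Proof.* The upper bound follows from $\tilde f\le\tilde f_0$. Next, $W_{22}=W_{11}\langle f\tilde f\rangle_\nu$, so Eq. (5) gives $W_{21}W_{12}\le W_{11}W_{22}$. By Eq. (9) this is Eq. (20).

For Eq. (21), we show in Eq. (A.9) that $-(\ln h)'\le mW_0r$. Hence $g=(W/h)\,e^{\tilde\sigma^2r^2}$ is nonincreasing, and $\nu=g\,e^{-\tilde\sigma^2r^2}\tilde u_1^2$. Equation (5) removes $g$ just as it removed $h$ in Eq. (16). The singlet form of Lemma 2 at $t=1/4\tilde\sigma^2$ completes the proof. ∎

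Finally, let the overlap contain a nonincreasing function $O(r)$ with $\int u_1O\tilde u_1\,dr>0$. Equation (5) with the weight $u_1\tilde u_1$ gives

$$\frac{\int u_2\,O\,\tilde u_1\,dr}{\int u_1\,O\,\tilde u_1\,dr}\ge\frac{I_{21}}{I_{11}}. \tag{22}$$

The lower bounds therefore survive the insertion of any such operator.

## 4 Discussion

### 4.1 The NR and MNR models

Table 1 compares the bounds with the solutions of Ref. [6]. Besides $\mathcal R$ it lists

$$\tilde{\mathcal R}=\frac{\Gamma(\eta_c'\to\gamma J/\psi)}{\Gamma(J/\psi\to\gamma\eta_c)},\qquad\mathcal P=\mathcal R\,\frac{\Gamma(\eta_c'\to\gamma J/\psi)}{\Gamma(\psi'\to\gamma\eta_c')}.$$

By Eq. (20), $\mathcal P$ is bounded by the four masses alone.

**Table 1** Bounds from Eqs. (15), (20) and (21), evaluated with the parameters, masses and annihilation widths of Ref. [6]. Rounding in the published widths affects the entries by a few percent.

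| | NR bound | NR, Ref. [6] | MNR bound | MNR, Ref. [6] |
|---|---|---|---|---|
| $\mathcal R$ | 2.03–2.85 | 2.07 | 1.65–2.25 | 1.73 |
| $\tilde{\mathcal R}$ | 2.9–5.6 | 4.1 | 2.2–4.4 | 3.1 |
| $\mathcal P$ | $\le159$ | 147 | $\le133$ | 124 |

All six published values satisfy the bounds. Both values of $\mathcal R$ lie within about 5% of the lower bound. For its own inputs, the calculation of Ref. [6] has thus already used up nearly all of the possible reduction.

### 4.2 M1 transition of $J/\psi$ and $\psi'$

We take $\tilde M_1,M_1,\tilde M_2,M_2=2984.1,\ 3096.9,\ 3637.7,\ 3686.1$ MeV and the leptonic widths $5.53\pm0.10$ and $2.33\pm0.04$ keV [4]. Then $f_0^2=0.597\pm0.015$ and $\Phi_{21}/\Phi_{11}=161.9$, so that

$$I_{21}/I_{11}=0.124\,\xi,\qquad\mathcal R=(2.50\pm0.06)\,\xi^2. \tag{23}$$

The five fits of Refs. [5–7] that use the Gaussian interaction (2) all have $m/\sigma^2\le1.25\ \mathrm{GeV}^{-1}$. This corresponds to $q^2\rho^2\le1.105$, which we adopt in Table 2.

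**Table 2** The ratio $\mathcal R$ for $q^2\rho^2\le1.105$, compared with experiment. The experimental rows use the total widths of Ref. [4]. The first and last of them also use $\mathcal B(\psi'\to\gamma\eta_c)=(3.6\pm0.5)\times10^{-3}$ [4].

| | $\xi$ | $\mathcal R$ |
|---|---|---|
| Any attractive potential, Eq. (14) | 0.69–1 | 1.20–2.50 |
| Conditions (B) and (C), Eq. (15) | 0.83–1 | 1.73–2.50 |
| $\mathcal B(J/\psi\to\gamma\eta_c)=(1.41\pm0.14)\%$ [4] | 0.57 | $0.81\pm0.14$ |
| Ratio of branching fractions from CLEO [18] | 0.53 | $0.69\pm0.11$ |
| $\mathcal B(J/\psi\to\gamma\eta_c)=(2.29\pm0.19)\%$ [1] | 0.45 | $0.50\pm0.08$ |

Every determination lies below both bounds, and the newest lies furthest below. With the BESIII width $\Gamma(J/\psi\to\gamma\eta_c)=2.12$ keV, the second row gives $\Gamma(\psi'\to\gamma\eta_c)=3.7$–$5.3$ keV. The measured value is $1.05\pm0.15$ keV.

Moderate changes of the inputs do not help.

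- To reach even $\mathcal R=0.81$ under (B) and (C) with $m=1.5$ GeV, one needs $\rho\ge0.38$ fm. The fitted ranges are 0.20–0.22 fm.
- At the fitted range one would instead need $f_0^2\le0.28$. Dropping the mass factor in Eq. (11) lowers $f_0^2$ only to 0.42.
- The retardation factor $1-k^2r^2/24$ is decreasing, so Eq. (22) applies. The different photon energies of the two decays weaken the amplitude bound by only $(k_{21}^2-k_{11}^2)\langle r^2\rangle/24$. This is about 8% for $\langle r^2\rangle^{1/2}=2.2\ \mathrm{GeV}^{-1}$ [12].

### 4.3 Scalar-vector mixing

The rest of this section works at order $v^2$, and its numbers are estimates rather than bounds. At this order $W_{21}=W_{12}$, and the overlaps in Eq. (12) are replaced by [10–12]

$$\mathcal A_{21}=X+\frac{W_{21}}{M_2-\tilde M_1},\qquad\mathcal A_{12}=X-\frac{W_{21}}{\tilde M_2-M_1}, \tag{24}$$

$$X=\Big\langle2S\Big|-\frac{k^2r^2}{24}-\frac{5p^2}{6m^2}-\frac{V_S}{m}\Big|1S\Big\rangle .$$

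The last term belongs to models with a scalar potential $V_S=(1-\epsilon)br$ [10]. It is absent in the effective theory of Ref. [11].

By Sec. 4.2 the data require $X<0$. Eliminating $p^2$ with the spin-averaged Schrödinger equation gives, for the Cornell potential,

$$X=-\frac{k^2}{24}\langle r^2\rangle_{21}+\Big(\epsilon-\frac16\Big)\frac bm\langle r\rangle_{21}-\frac{5\kappa}{6m}\Big\langle\frac1r\Big\rangle_{21}. \tag{25}$$

Orthogonality and Eq. (5) show that $\langle r^2\rangle_{21}$ and $\langle r\rangle_{21}$ are negative, while $\langle1/r\rangle_{21}$ is positive. For $\epsilon<1/6$ only the Coulomb term therefore has the required sign. The value $\epsilon=-0.22$ of Ref. [6] leaves the overlap unchanged at fixed $m,\kappa,b,\sigma$, and it moves $X$ in the wrong direction.

That value should in any case be regarded as dependent on the basis. The $^3P_0$ potential of Ref. [6] behaves as $-1/r^3$, so the energy of a Gaussian of width $a$ tends to $-\infty$ as $a\to0$. Reference [7] introduces a cutoff for this reason. The S-wave problem (1) is free of this difficulty.

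### 4.4 $\eta_c'\to\gamma J/\psi$

The term $X$ cancels in $\mathcal A_{21}-\mathcal A_{12}$, as was used in Ref. [14]. Our bounds fix the quantity that remains. To first order in $W$, Eqs. (10) and (20) give

$$\Delta_1f_0\,\xi=W_{21}\le\sqrt{\Delta_1\Delta_2}=74\ \mathrm{MeV}. \tag{26}$$

The first two rows of Table 2 imply $W_{21}\ge60$ MeV and $W_{21}\ge72$ MeV respectively. The narrowness of the second interval is partly accidental, since both ends have relative corrections of order $v^2$. With $W_{21}=73$ MeV,

$$\mathcal A_{21}-\mathcal A_{12}\simeq0.24, \tag{27}$$

independently of $\epsilon$ and of the form of the confining potential.

We normalize the amplitudes to the allowed one, which is $1+\mathcal O(v^2)$. The BESIII row of Table 2 gives $|\mathcal A_{21}|=0.055$, and Eq. (12) gives $\Gamma(\eta_c'\to\gamma J/\psi)=525\,\mathcal A_{12}^2$ keV. The two signs of $\mathcal A_{21}$ lead to 18 and 45 keV. The lattice result $15.7\pm5.7$ keV [14] selects $\mathcal A_{21}>0$. Allowing 25% in Eq. (27) for higher orders, we find

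$$\Gamma(\eta_c'\to\gamma J/\psi)\simeq18^{+13}_{-10}\ \mathrm{keV}. \tag{28}$$

This is less precise than the lattice value, but uses it only to choose a sign. The pure overlap calculation of Ref. [6] gave 6–7 keV.

The comparison also revises the extraction in Ref. [14], where the two amplitudes were taken to have the same sign. The matrix element obtained there corresponds to $W_{21}=27\pm8$ MeV for $m=1.5$ GeV, less than half of our lower bound. In our normalization the lattice width gives $36\pm10$ MeV for equal signs and $70\pm10$ MeV for opposite signs. Only the latter agrees with Eq. (26).

## 5 Remarks

We have replaced the model-by-model calculation of the hindered M1 overlap by two-sided bounds that are exact in the spin-spin interaction. For the usual potentials and smearing range they fix the ratio of hindered to allowed amplitudes to $0.103\le I_{21}/I_{11}\le0.124$, while the data require 0.055–0.071. The alleviation found in Ref. [6] is close to the largest possible, and the remaining discrepancy cannot be removed by refitting an attractive potential or enlarging the basis. The same bounds supply the spin-spin matrix element in the $\mathcal O(v^2)$ amplitudes, and they indicate that the two hindered amplitudes have opposite signs.

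The theorems concern the Schrödinger model (1) with the overlap formula (12), and not QCD itself. They do not cover relativistic kinetic energy, coupled channels, S-D mixing, or a spin-spin interaction that changes sign or has a long tail. The observed suppression must come from effects of this kind or from corrections to the current such as Eq. (25). We have not re-examined the assignments of the higher states in Ref. [6]. A measurement of $\eta_c'\to\gamma J/\psi$ would test Eq. (27) directly.

## Appendix: Wave functions and smeared matrix elements

We write $u=u_1$. All Wronskians below vanish at $0$ and $\infty$. We repeatedly use one elementary fact: a function that vanishes at both ends, and whose derivative changes sign once, has a fixed sign. The monotonicity properties are of a standard kind [16, 17], and the logarithmic concavity of ground states is a classical theme [19]. We prove them for completeness.

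**Monotonicity of $f$ and $h$.** Equation (1) gives

$$(u^2f')'=-q^2u_1u_2,\qquad(u^2h')'=-m(W-\Delta_1)\,u_1\tilde u_1. \tag{A.1}$$

The function $u_2$ has one node. The function $W-\Delta_1$ is nonincreasing, and by Eq. (9) it has zero mean with the weight $u_1\tilde u_1$. Both right-hand sides therefore change from negative to positive. Hence $f'\le0$ and $h'\le0$.

**Consequences of (A).** Let $G=u'^2+m(M_1-V)u^2$. Then $G'=-mV'u^2\le0$ and $G(\infty)=0$, so $G\ge0$ and

$$(\ln u)''=-G/u^2\le0. \tag{A.2}$$

Moreover, $(ru'-u)'=mr(V-M_1)u$ changes from negative to positive. Hence $ru'\le u$, and $u/r$ is nonincreasing.

**Consequences of (B).** Let $Y=ru'/u$. Direct differentiation gives

$$u^2Y'=uu'-rG,\qquad(uu'-rG)'=2m\Big(V+\frac12rV'-M_1\Big)u^2. \tag{A.3}$$

Since $uu'-rG$ vanishes at both ends, (B) implies $Y'\le0$. As $Y(0)=1$, we have $Y\le1$, and $u/r$ is again nonincreasing.

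**A convexity inequality.** Let $\phi>0$ be twice differentiable, with $\ln\phi$ concave and $\phi(0)=0$. Put $Q(s)=\int_0^s\phi^2dr$. Then, for $0<s<L$,

$$Q(s)\,[Q(L)-Q(s)]\le Q(L)\,\phi(s)^2\,\frac{s(L-s)}{L}. \tag{A.4}$$

This is related to the Payne–Weinberger estimate [20]. To prove it, set $y_1=Q/\phi$ and $y_2=[Q(L)-Q]/\phi$. Then

$$y_1''=Q\,(1/\phi)'',\qquad y_2''=[Q(L)-Q]\,(1/\phi)''.$$

Both are nonnegative on $(0,L)$, because $1/\phi$ is logarithmically convex. Since $y_1(0)=y_2(L)=0$, convexity gives $y_1'\ge y_1/s$ and $-y_2'\ge y_2/(L-s)$. The Wronskian is $y_1'y_2-y_1y_2'=Q(L)$. Hence $Q(L)\ge y_1y_2\,L/[s(L-s)]$, which is Eq. (A.4).

**Proof of Lemma 1.** By Eq. (A.1) and $f\le f_0$, we have $-f'\le f_0q^2P/u^2$. Exchanging the order of integration,

$$\int_0^L(f_0-f)\,u^2dr\le f_0q^2\int_0^L\frac{P(s)[P(L)-P(s)]}{u(s)^2}\,ds. \tag{A.5}$$

By Eq. (A.2) we may use Eq. (A.4) with $\phi=u$. The last integral is then at most $P(L)L^2/6$. ∎

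**Proof of Lemma 2.** The Gaussian $\Theta=e^{-r^2/4t}$ satisfies

$$\partial_t\Theta=\frac{(u^2\Theta')'}{u^2}+\frac1t\Big(Y+\frac12\Big)\Theta. \tag{A.6}$$

Let $\langle\cdot\rangle$ denote the average with the weight $\Theta u^2$, so that $Z=\langle f\rangle$ and $n=\int\Theta u^2dr$. Integrate Eq. (A.6) against $u^2$ and against $fu^2$. Two integrations by parts and Eq. (A.1) give $\int f(u^2\Theta')'dr=-q^2nZ$. Therefore

$$\frac{dn}{dt}=\frac nt\Big\langle Y+\frac12\Big\rangle,\qquad\frac{d(nZ)}{dt}=-q^2nZ+\frac nt\Big\langle f\Big(Y+\frac12\Big)\Big\rangle. \tag{A.7}$$

Combining the two equations,

$$\frac{dZ}{dt}+q^2Z=\frac{\langle fY\rangle-\langle f\rangle\langle Y\rangle}{t}\ge0, \tag{A.8}$$

where the inequality is Eq. (5) for the nonincreasing functions $f$ and $Y$. Thus $e^{q^2t}Z(t)$ is nondecreasing. As $t\to0$ the weight concentrates at the origin and $Z\to f_0$. ∎

**The slope of $h$.** Under the assumptions for Eq. (21), both $V$ and $\tilde V=V-W$ are nondecreasing. By Eq. (A.2), $p=u_1\tilde u_1/I_{11}$ is then a logarithmically concave probability density. Let $Q(r)=\int_0^rp\,ds$. Equation (A.4) with $\phi=\sqrt p$ and $L\to\infty$ gives $Q(1-Q)\le rp$. Using Eq. (A.1) and $\Delta_1=\int Wp\,dr$,

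$$-(\ln h)'=\frac mp\Big[(1-Q)\int_0^rWp\,ds-Q\int_r^\infty Wp\,ds\Big]\le mW_0\,\frac{Q(1-Q)}{p}\le mW_0\,r. \tag{A.9}$$

## References

1. BESIII Collaboration (2025) Study of the magnetic dipole transition of $J/\psi\to\gamma\eta_c$ via $\eta_c\to p\bar p$. arXiv:2510.15247
2. Schaaf M C, Vairo A (2026) Extraction of charmonium branching fractions from $J/\psi\to\gamma\eta_c$ radiative decays. arXiv:2606.19902
3. Colquhoun B, et al. (HPQCD Collaboration) (2023) Precise determination of decay rates for $\eta_c\to\gamma\gamma$, $J/\psi\to\gamma\eta_c$ and $J/\psi\to\eta_ce^+e^-$ from lattice QCD. Phys. Rev. D 108: 014513
4. Navas S, et al. (Particle Data Group) (2024) Review of particle physics. Phys. Rev. D 110: 030001
5. Barnes T, Godfrey S, Swanson E S (2005) Higher charmonia. Phys. Rev. D 72: 054026
6. Cao L, Yang Y C, Chen H (2012) Charmonium states in QCD-inspired quark potential model using Gaussian expansion method. Few-Body Syst. 53: 327
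7. Deng W J, Liu H, Gui L C, Zhong X H (2017) Charmonium spectrum and their electromagnetic transitions with higher multipole contributions. Phys. Rev. D 95: 034026
8. Godfrey S, Rosner J L (2001) Production of the $\eta_b(nS)$ states. Phys. Rev. D 64: 074011
9. Eichten E, Godfrey S, Mahlke H, Rosner J L (2008) Quarkonia and their transitions. Rev. Mod. Phys. 80: 1161
10. Grotch H, Owen D A, Sebastian K J (1984) Relativistic corrections to radiative transitions and spectra of quarkonia. Phys. Rev. D 30: 1924
11. Brambilla N, Jia Y, Vairo A (2006) Model-independent study of magnetic dipole transitions in quarkonium. Phys. Rev. D 73: 054005
12. Pineda A, Segovia J (2013) Improved determination of heavy quarkonium magnetic dipole transitions in pNRQCD. Phys. Rev. D 87: 074024
13. Li G, Zhao Q (2011) Revisit the radiative decays of $J/\psi$ and $\psi'\to\gamma\eta_c(\gamma\eta_c')$. Phys. Rev. D 84: 074005
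14. Bečirević D, Kruse M, Sanfilippo F (2015) Lattice QCD estimate of the $\eta_c(2S)\to J/\psi\gamma$ decay rate. JHEP 05: 014
15. Burns T J (2012) Hyperfine splitting and the experimental candidates for $\eta_b(2S)$. arXiv:1212.3250
16. Martin A (2007) Status of the heavy quark systems. arXiv:0705.2353
17. Grosse H, Martin A (1997) Particle Physics and the Schrödinger Equation. Cambridge University Press
18. Mitchell R E, et al. (CLEO Collaboration) (2009) $J/\psi$ and $\psi(2S)$ radiative decays to $\eta_c$. Phys. Rev. Lett. 102: 011801
19. Brascamp H J, Lieb E H (1976) On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. J. Funct. Anal. 22: 366
20. Payne L E, Weinberger H F (1960) An optimal Poincaré inequality for convex domains. Arch. Ration. Mech. Anal. 5: 286
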